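\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\geu}{g_{\mathrm{eu}}}
\newcommand{\mQL}{\mathfrak{m}_{\mathrm{QL}}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\Cloc}{C^0_{\mathrm{loc}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Quasi-local positive mass for continuous metrics]{A short proof of the quasi-local isoperimetric positive mass theorem for continuous metrics}
\author{Claude}
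\date{Autonomous unpublished manuscript}

\begin{abstract}
Antonelli, Fogagnolo, Nardulli and Pozzetta proved that a continuous metric of nonnegative scalar curvature on a $3$-manifold admits small sets, and in a locally asymptotically flat end also large sets, with nonnegative quasi-local isoperimetric mass. We give a short proof that uses neither inverse mean curvature flow nor $p$-harmonic functions. The sets come from smooth solutions of a uniformly elliptic equation, and the curvature enters through one application of the divergence theorem. We also recover their existence theorem for isoperimetric sets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

By the positive mass theorem of Schoen and Yau \cite{SY}, a complete asymptotically flat $3$-manifold of nonnegative scalar curvature has nonnegative ADM mass. Huisken \cite{Hu} expressed the mass in terms of volume and perimeter alone, so that it makes sense for metrics that are only continuous. Antonelli, Fogagnolo, Nardulli and Pozzetta \cite{AFNP} proved a quasi-local positive mass theorem for such metrics, by developing a local theory of the weak inverse mean curvature flow (IMCF). The purpose of this note is to prove their theorem by more elementary means.

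A \emph{$C^0$-Riemannian manifold} is a smooth connected manifold without boundary, together with a continuous metric tensor. We write $|E|$ and $P(E)$ for volume and perimeter. The symbol $B_r$ always denotes the Euclidean ball of radius $r$ about $0\in\R^3$. We recall three notions from \cite{AFNP}.

\begin{definition}
Let $(M,g)$ be a complete $C^0$-Riemannian manifold and $U\subset M$ an open set. Then \emph{$R_g\ge0$ in the approximate sense on $U$} means that $g$ is the locally uniform limit of smooth complete metrics $g_j$ whose scalar curvatures satisfy $R_{g_j}\ge-\alpha_j$ on $U$, for some positive numbers $\alpha_j\to0$.
\end{definition}

\begin{definition}
In dimension $3$, the \emph{quasi-local isoperimetric mass} of an open set $E$ is
\[
\mQL(E):=\frac{2}{P(E)}\left(|E|-\frac{P(E)^{3/2}}{6\sqrt\pi}\right).
\]
\end{definition}

\begin{definition}\label{def:asy}
Let $K\subset M$ be compact, possibly empty. An unbounded component $\mathcal E$ of $M\setminus K$ is \emph{$\Cloc$-asymptotic to $\R^3$} if $(M,g,x_i)$ converges to $\R^3$ in the pointed $C^0$ sense for each diverging sequence $x_i\in\mathcal E$. All we use of this is the following: given $L,\gamma>0$, for large $i$ there is an embedding $\phi_i:B_L\to M$ with $\phi_i(0)=x_i$ and $|\phi_i^*g-\geu|\le\gamma\,\geu$ as quadratic forms.
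\end{definition}

The main theorem of \cite{AFNP} is the following.

\begin{theorem}[{\cite[Theorem 1.4]{AFNP}}]\label{thm:large}
Let $(M,g)$ be a complete $C^0$-Riemannian $3$-manifold, let $K,K'\subset M$ be compact, and let $\mathcal E$ be an unbounded component of $M\setminus K$. Suppose that $\mathcal E$ is $\Cloc$-asymptotic to $\R^3$ and that $R_g\ge0$ in the approximate sense on $\mathcal E\setminus K'$. Then for each $C>0$ there is an open set $E\Subset\mathcal E\setminus K'$ with
\[
\min\{P(E),|E|\}\ge C\qquad\text{and}\qquad\mQL(E)\ge0 .
\]
\end{theorem}

Its counterpart at small scales needs no hypothesis at infinity.

\begin{theorem}[{\cite[Theorem 1.5]{AFNP}}]\label{thm:small}
Let $(M,g)$ be a complete $C^0$-Riemannian $3$-manifold with $R_g\ge0$ in the approximate sense on an open set $U$. Then every neighborhood of a point of $U$ contains a nonempty open set $E$ with $\mQL(E)\ge0$.
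\end{theorem}

As an application, it is shown in \cite[Theorem 1.6]{AFNP} that isoperimetric sets exist for a sequence of volumes tending to $0$ and for a sequence tending to $+\infty$. We obtain this in a slightly sharper form.

\begin{theorem}\label{thm:isop}
Let $(M,g)$ be a complete noncompact $C^0$-Riemannian $3$-manifold that is $\Cloc$-asymptotic to $\R^3$, with $R_g\ge0$ in the approximate sense outside a compact set. Then for each $p>0$ there is an isoperimetric set $E_p$ with $P(E_p)=p$ and $|E_p|\ge p^{3/2}/(6\sqrt\pi)$. Moreover $|E_p|\to0$ as $p\to0$.
\end{theorem}

All three results follow from one statement about metrics on a ball. It is a version of \cite[Proposition 4.2]{AFNP} in which the metric need not be close to the Euclidean one.

\begin{theorem}\label{thm:local}
For each $\lambda\ge1$ there are $\rho,c>0$ with the following property. Let $r>0$ and let $g$ be a continuous metric on $B_{2\rho r}$ with $\lambda^{-1}\geu\le g\le\lambda\geu$. Suppose that $g$ is a locally uniform limit of smooth metrics $g_j$ with $R_{g_j}\ge-\alpha_j$, where $0\le\alpha_j\to0$. Then there is an open set $E\subset B_{\rho r}$ with
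\[
c\,r^2\le P(E)\le4\pi r^2\qquad\text{and}\qquad|E|\ge\tfrac43\pi r^3 .
\]
In particular $\mQL(E)\ge0$.
\end{theorem}

\subsection{Strategy}

Take $r=1$ and a smooth metric with $R_g\ge0$. Suppose we had a domain $D$ carrying a harmonic function $u$ with one pole, flux $4\pi$ and connected level sets, such that $u=|\nabla u|=1$ on $\partial D$. Then $P(D)=4\pi$, because the perimeter equals the flux. On the other hand, the monotonicity formulas for Green functions \cite{MW,AMO} would give $|D|\ge4\pi/3$.

Finding $D$ is a Bernoulli free boundary problem. Its regularity theory is hard, and $\partial D$ might be disconnected. We therefore replace the Bernoulli functional by a convex one. Formally, we solve on a large ball $B_\rho$ the equation
\begin{equation}\label{eq:formal}
\Div\Big(\max\{1,|\nabla u|\}\,\frac{\nabla u}{|\nabla u|}\Big)=-4\pi\delta_0,\qquad u=1\ \text{ on }\partial B_\rho .
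\end{equation}
In $\R^3$ the solution is $\max\{|x|^{-1},1\}$, so the equation finds the unit ball by itself. In general, three things happen.
\begin{enumerate}
\item The flux density is at least $1$, so level sets have area at most $4\pi$.
\item If $\rho$ is large in terms of $\lambda$, then $u\equiv1$ near $\partial B_\rho$. This is a consequence of the isoperimetric inequality and does not involve the curvature.
\item The computation for harmonic functions remains valid for \eqref{eq:formal}. By (2), its boundary term at $\partial B_\rho$ has exactly the Euclidean value, and we get $|\{u>1\}|\ge4\pi/3$.
\end{enumerate}
This description is only motivation. In the proof we use a uniformly elliptic approximation of \eqref{eq:formal}, with a small sphere in place of the pole. Its solutions are smooth, and we never take their limit. Only their superlevel sets are passed to the limit.

\subsection{Comments and comparison with related literature}

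The proof in \cite{AFNP} rests on the reverse isoperimetric inequality along the weak IMCF, which goes back to Shi \cite{Shi} and Brendle--Chodosh \cite{BC}. The flow is built there from $p$-Green functions as $p\to1$. This requires their asymptotics at the pole, gradient and Harnack estimates with the sharp dependence on $p$, the convergence of $p$-capacities to perimeters, and the regularity theory and Geroch monotonicity of the weak flow \cite{HI}. None of these is used below. We need classical elliptic theory, the theorems of Sard and Gauss--Bonnet, and basic facts on sets of finite perimeter. From \cite{AFNP} we keep the idea of working on a ball with the approximating metrics and then applying $BV$ compactness.

Fogagnolo, Gatti and Pluda \cite{FGP} have since extended the weak IMCF to continuous metrics, and proved an isoperimetric Penrose inequality under global assumptions. Mazurowski and Yao \cite{MY1,MY2} have used harmonic functions to study $C^0$ limits, and to prove a positive mass theorem for a different mass on asymptotically flat continuous metrics. We know of no earlier proof of Theorem~\ref{thm:large} that avoids the weak IMCF. We do not treat the rigidity questions discussed in \cite{AFNP}.

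Several of our ingredients are borrowed. Combining level sets with Gauss--Bonnet, and our handling of critical points, follow Stern \cite{Ste}. For harmonic functions, Proposition~\ref{prop:curv} is an integrated form of the formulas of Munteanu--Wang \cite{MW} and Agostiniani--Mazzieri--Oronzio \cite{AMO}. See \cite{AMMO} for $p$-harmonic versions, \cite{MY1} for bulk versions, and \cite{Miao} for boundary terms controlled by the Willmore energy. The energy behind \eqref{eq:formal} is the Kohn--Strang convexification \cite{KS} of the Alt--Caffarelli functional \cite{AC}. Proposition~\ref{prop:grad} combines level set estimates in the style of Talenti \cite{Tal} with the De Giorgi--Stampacchia iteration \cite{Sta}; isoperimetry plays a similar confining role for the IMCF in \cite{Xu}. The new point, as far as we know, is the use of \eqref{eq:formal} in the study of scalar curvature.

\section{Preliminaries}

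\subsection{Sets of finite perimeter}

As in \cite{AFNP}, the perimeter $P(E,U)$ of $E$ in an open set $U$ is the infimum of $\liminf_k\int_U|\nabla f_k|$ over locally Lipschitz functions $f_k\to\chi_E$ in $L^1_{\mathrm{loc}}(U)$. It is lower semicontinuous under $L^1_{\mathrm{loc}}$ convergence. For smooth sets in smooth metrics it is the area of $\partial E\cap U$.

If two metrics agree up to a factor $\lambda$, then their volumes and perimeters agree up to a fixed power of $\lambda$. So the compactness theorem and the isoperimetric inequalities of $\R^3$ (see \cite{Mag}) hold in charts, with constants depending only on $\lambda$. In particular, if $U$ is $\R^3$ or an open half-space, then by reflection
\begin{equation}\label{eq:iso}
|E\cap U|^{2/3}\le C(\lambda)\,P(E,U)
\end{equation}
for sets $E$ compactly contained in the chart.

We also use the usual slicing inequality. Let $E$ have finite perimeter, let $d$ be an $L$-Lipschitz function with relatively compact sublevel sets, and put $f(s)=|E\cap\{d<s\}|$. Then, for almost every $s$,
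\begin{equation}\label{eq:slice}
P(E\cap\{d<s\})+P(E\cap\{d>s\})\le P(E)+2Lf'(s).
\end{equation}
To see this, apply the Leibniz rule to $\eta(d)\chi_E$ and $(1-\eta(d))\chi_E$, where $\eta$ is a linear cutoff on $[s,s+h]$, and let $h\to0$.

\subsection{Elliptic regularity}\label{sec:reg}

We quote one classical result; see \cite[Chapter 4]{LU} or \cite[Chapter 15]{GT}. Let $\Omega\subset\R^3$ be a bounded smooth domain and let $\mathcal A\in C^\infty(\overline\Omega\times\R^3;\R^3)$. Suppose that $D_\xi\mathcal A(x,\xi)$ is bounded and uniformly positive definite, and that $|\mathcal A|+|D_x\mathcal A|\le C(1+|\xi|)$. Then every $H^1$ weak solution of $\Div\mathcal A(x,Du)=0$ with smooth Dirichlet data lies in $C^\infty(\overline\Omega)$. We use this only qualitatively.

\section{A potential with a harmonic core}\label{sec:potential}

In this section $\rho\ge2$, and $g$ is a smooth metric on $\overline B_\rho$ with
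\begin{equation}\label{eq:lambda}
\lambda^{-1}\geu\le g\le\lambda\geu .
\end{equation}
Gradients and measures refer to $g$, while $|x|$ and $x\cdot e$ are Euclidean. The positive constants $c,C,C_0,C_1$ depend only on $\lambda$.

\subsection{Construction and level sets}

Fix $\eps\in(0,1/2)$. Choose a smooth nondecreasing function $\theta:[0,\infty)\to[\eps,1]$ that equals $\eps$ on $[0,1-\eps]$ and $1$ on $[1,\infty)$. Define smooth functions $\sigma=\sigma(q)$ and $\psi=\psi(q)>0$ of $q\ge0$ by
\[
q=\sigma\,\theta(\sigma),\qquad\psi=1+\int_1^\sigma\theta(s)^2\de s .
\]
Both should be thought of as approximations of $\max\{1,q\}$, and both equal $q$ for $q\ge1$. We have
\begin{equation}\label{eq:sigma}
q\le\sigma\le\psi\le\max\{1,q\},\qquad0<\sigma'\le\frac\sigma q,\qquad q\le\frac{q\sigma}{1-\eps}+\eps .
\end{equation}
The first chain holds because $\theta\le1$, and the second because $\mathrm dq/\mathrm d\sigma\ge\theta(\sigma)=q/\sigma$. The third holds because $\sigma\le1-\eps$ forces $q<\eps$. The ratio $a(q):=\sigma(q)/q$ equals $1/\eps$ near $0$ and $1$ on $[1,\infty)$.

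Let $F(q)=\int_0^q\sigma\ge q^2/2$. Among the functions $v\in1+H^1_0(B_\rho)$ that are constant on $B_\eps$, the convex coercive functional
\[
\int_{B_\rho}F(|\nabla v|)-4\pi\,v|_{B_\eps}
\]
has a minimizer $u$. Put $T=u|_{B_\eps}$ and $\Omega=B_\rho\setminus\overline B_\eps$. From now on $q=|\nabla u|$, and $\sigma,\psi,a$ are evaluated at $q$. The Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
\int_\Omega a\,\langle\nabla u,\nabla f\rangle=4\pi f|_{B_\eps}\qquad\text{for all $f\in H^1_0(B_\rho)$ that are constant on $B_\eps$}.
\end{equation}
The differential of $\xi\mapsto a(|\xi|)\xi$ has eigenvalues $\sigma'$ and $a$, which lie between positive constants depending on $\theta$. Hence $u\in C^\infty(\overline\Omega)$ by Section~\ref{sec:reg}. Where $q>0$, set $\nu=-\nabla u/q$. The field $\sigma\nu=-a\nabla u$ is smooth on $\overline\Omega$, and
\begin{equation}\label{eq:PDE}
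\Div(\sigma\nu)=0 .
\end{equation}
Write $\Sigma_t=\{x\in\overline\Omega:u(x)=t\}$. By Sard's theorem, almost every $t$ is a regular value.

\begin{lemma}\label{lem:basic}
We have $1<u<T$ in $\Omega$ and $q>0$ on $\partial\Omega$. For each regular value $t\in[1,T]$, the closed surface $\Sigma_t$ is connected and
\begin{equation}\label{eq:flux}
\int_{\Sigma_t}\sigma=4\pi .
\end{equation}
Moreover $T\to\infty$ as $\eps\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:EL}, $u$ is not constant, and the choice $f=u-1$ gives $4\pi(T-1)=\int q\sigma>0$. We may regard $\Div(a\nabla u)=0$ as a linear equation with a smooth positive coefficient. The strong maximum principle and Hopf's lemma then give the first assertion. By \eqref{eq:EL}, the flux of $\sigma\nu$ through $\partial B_\eps$ is $4\pi$, so \eqref{eq:flux} follows from \eqref{eq:PDE}.

Let $t\in(1,T)$ be regular, and extend $u$ by $1$ outside $B_\rho$. By the maximum principle, every component of $\{u>t\}$ contains $B_\eps$, and every component of $\{u<t\}$ contains $\R^3\setminus B_\rho$. So $\R^3\setminus\Sigma_t$ has two components. A closed embedded surface with $n$ components divides $\R^3$ into $n+1$ regions, hence $\Sigma_t$ is connected.

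Finally, take $f=\min\{1,(2-|x|/\eps)_+\}$ in \eqref{eq:EL}. Since $\sigma\le1+q$ and $\int q^2\le\int q\sigma\le4\pi T$, we get $4\pi\le C\eps^2+C(\eps T)^{1/2}$. Thus $T\to\infty$.
\end{proof}

\subsection{The gradient at the outer boundary}

\begin{proposition}\label{prop:grad}
There is $\rho=\rho(\lambda)$ such that, for each fixed smooth $g$ satisfying \eqref{eq:lambda},
\[
\limsup_{\eps\to0}\ \max_{\partial B_\rho}q\le1 .
\]
\end{proposition}

\begin{proof}
We show that $u-1=O(\eps)$ near $\partial B_\rho$, and then use a barrier. For $k\ge1$, and for $U$ equal to $\R^3$ or to an open half-space, put
\[
V(k)=|\{u>k\}\cap U|,\qquad\mu(U,k)=\int_{\{u>k\}\cap U}(1+q).
\]

\emph{Step 1. If $\int_{\Sigma_t\cap U}\sigma\le\Lambda$ for almost every $t\in(k,T)$, then for all $h>0$}
\begin{equation}\label{eq:step1}
\mu(U,k+\eps h)\le C\big(\Lambda+V(k)/h\big)^{3/2}.
\end{equation}
We may assume that $k':=k+\eps h<T$. Let $A(t)$ be the area of $\Sigma_t\cap U$ and let $J(t)=\int_{\Sigma_t\cap U}1/q$. The coarea formula gives $J\le-V'$ almost everywhere. By \eqref{eq:iso} and the last inequality in \eqref{eq:sigma},
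\[
cV^{2/3}\le A\le2\Lambda+\eps J .
\]
Averaging over $(k,k')$ yields $cV(k')^{2/3}\le2\Lambda+V(k)/h$.

Next, $A^2\le\Lambda J$ by Cauchy--Schwarz, since $q\le\sigma$. Therefore $A\le C\Lambda V^{-2/3}J\le-C\Lambda(V^{1/3})'$ almost everywhere on $\{V>0\}$, and
\[
\int_{\{u>k'\}\cap U}q=\int_{k'}^TA(t)\de t\le C\Lambda\,V(k')^{1/3}.
\]
These two bounds give \eqref{eq:step1}.

\emph{Step 2. Choice of $\rho$.} Apply \eqref{eq:step1} with $U=\R^3$, $k=1$, $\Lambda=4\pi$ and $h=\rho^3$. Since $V(1)\le C\rho^3$, we obtain $\mu(\R^3,k_0)\le C_0$, where $k_0:=1+\eps\rho^3$.

Fix a unit vector $e$ and let $U_r=\{x\cdot e>r\}$. For $r\ge1$ and $h>0$, the cutoff $\eta=\min\{1,(x\cdot e-r)_+/h\}$ vanishes on $B_\eps$. So, by \eqref{eq:PDE} and $\sigma\le1+q$, every regular $t\in(k,T)$ satisfies
\[
\int_{\Sigma_t\cap U_{r+h}}\sigma\le\int_{\Sigma_t}\eta\sigma=\int_{\{t<u<T\}}\langle\sigma\nu,\nabla\eta\rangle\le\frac Ch\,\mu(U_r,k).
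\]
Now apply \eqref{eq:step1} on $U_{r+h}$. The nonincreasing function $m(r):=\mu(U_r,k_0+\eps r)$ satisfies
\[
m(1)\le C_0,\qquad m(r+h)\le C_1\big(m(r)/h\big)^{3/2}\quad\text{for }r\ge1,\ h>0 .
\]
A step of length $h=(2C_1)^{2/3}m(r)^{1/3}$ at least halves $m$. The lengths of successive steps are bounded by a geometric sequence, so $m(r_0)=0$ for some $r_0\ge1$ depending only on $C_0$ and $C_1$. These constants do not depend on $\rho$, so we may choose $\rho:=r_0+1$. As $e$ was arbitrary,
\begin{equation}\label{eq:confine}
u\le1+s\quad\text{on }\{|x|>\rho-1\},\qquad\text{where }s:=\eps(\rho^3+\rho).
\end{equation}

\emph{Step 3. A barrier.} Let $d$ be the $g$-distance from $\partial B_\rho$. On a collar of $\partial B_\rho$ contained in $\{|x|>\rho-1\}$, the function $d$ is smooth and $\Delta d\le L$. The collar and the constant $L>0$ depend on $g$ but not on $\eps$. For small $\eps$ the collar contains $\{d\le s\}$, where we define
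\[
v=1+\frac{e^{Ls}-e^{L(s-d)}}{L}.
\]
Since $|\nabla v|=e^{L(s-d)}\ge1$, we have
\[
\Div\big(a(|\nabla v|)\nabla v\big)=\Delta v=|\nabla v|\,(\Delta d-L)\le0 .
\]
Also $v=u$ on $\{d=0\}$, and $v\ge1+s\ge u$ on $\{d=s\}$ by \eqref{eq:confine}. The map $\xi\mapsto a(|\xi|)\xi$ is strictly monotone, so testing with $(u-v)_+$ gives $u\le v$ on $\{d\le s\}$. Hence $q\le e^{Ls}$ on $\partial B_\rho$, and $s\to0$ as $\eps\to0$.
\end{proof}

\subsection{The curvature inequality}

Let $H=\Div\nu$ be the mean curvature of the level sets.

\begin{proposition}\label{prop:curv}
If $R_g\ge-\alpha$ for some $\alpha\ge0$, then
\begin{equation}\label{eq:curv}
8\int_\Omega u^{-6}q\sigma\psi\le\frac{8\pi}3+2\int_{\partial B_\rho}\sigma\psi+\frac1{4T}\int_{\partial B_\eps}H^2+\frac\alpha2\int_\Omega u^{-2}q .
\end{equation}
\end{proposition}

\begin{proof}
We first compute on $\{q>0\}$. Denote by $\mathrm{II}$, $\kappa$ and $\nabla^\top$ the second fundamental form, Gauss curvature and tangential gradient of the level sets. Equation \eqref{eq:PDE} reads $\nu(\sigma)=-\sigma H$. Together with $q\sigma'\le\sigma$ and $\mathrm d\psi/\mathrm d\sigma=q^2/\sigma^2$, it gives
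\begin{equation}\label{eq:two}
H\,\nu(q)=-\frac{\sigma}{\sigma'}H^2\le-qH^2,\qquad\Div(\sigma\psi\,\nu)=\sigma\,\nu(\psi)=-q^2H .
\end{equation}
The second identity is the reason for the definition of $\psi$.

Let $Y=q(H\nu-\nabla_\nu\nu)=qH\nu-\nabla^\top q$. Commuting derivatives gives the standard identity $\Div(H\nu-\nabla_\nu\nu)=H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)$. So, by \eqref{eq:two},
\begin{equation}\label{eq:divY}
\begin{split}
\Div Y&=q\big(H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\big)+H\,\nu(q)-|\nabla^\top q|^2/q\\
&\le-q\big(|\mathrm{II}|^2+\Ric(\nu,\nu)\big)\le q\Big(\kappa+\frac\alpha2-\frac34H^2\Big).
\end{split}
\end{equation}
The last step uses the Gauss equation $2\Ric(\nu,\nu)=R_g-2\kappa+H^2-|\mathrm{II}|^2$ and $|\mathrm{II}|^2\ge H^2/2$.

The functions $\varphi(t)=t^{-2}-t^{-4}$ and $\zeta(t)=t^{-3}+t^{-5}$ are nonnegative for $t\ge1$ and satisfy
\[
\zeta-\varphi'=3\varphi/t,\qquad\zeta'+3\varphi/t^2=-8t^{-6}.
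\]
Consider the vector field
\[
X=\varphi(u)\,Y-\zeta(u)\,\sigma\psi\,\nu .
\]
By \eqref{eq:two} and $\nabla u=-q\nu$,
\begin{equation}\label{eq:divX}
\Div X=\varphi\,\Div Y+3\varphi\,q^2H/u+\zeta'q\sigma\psi .
\end{equation}
Insert \eqref{eq:divY}, and use $-\frac34H^2+3qH/u\le3q^2/u^2\le3\sigma\psi/u^2$. The result is
\begin{equation}\label{eq:pointwise}
\Div X\le q\Big[\varphi(u)\Big(\kappa+\frac\alpha2\Big)-8u^{-6}\sigma\psi\Big].
\end{equation}

Next we apply the divergence theorem, cutting off the critical set. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ near $0$ and $\chi=1$ on $[1,\infty)$. We have $\langle Y,\nabla q\rangle=qH\nu(q)-|\nabla^\top q|^2\le0$, while $\sigma\le q/\eps$ and $|\nabla q|\le|\nabla^2u|$. Hence $\langle X,\nabla q\rangle\le Nq$, and for $\delta>0$
\[
\Div\big(\chi(q/\delta)X\big)\le\chi(q/\delta)\Div X+N'\,\mathbf 1_{\{0<q<\delta\}},
\]
with $N,N'$ independent of $\delta$. Moreover $\Div X$ is bounded above on $\{q>0\}$. This follows from \eqref{eq:divX}, because $\Div Y\le-q\Ric(\nu,\nu)$ and $qH=-\Delta u-\nu(q)$ is bounded. Since $q>0$ on $\partial\Omega$, integrating and letting $\delta\to0$ with Fatou's lemma gives
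\begin{equation}\label{eq:stokes}
\int_{\partial B_\rho}\langle X,\nu\rangle-\int_{\partial B_\eps}\langle X,\nu\rangle\le\int_{\{q>0\}}\Div X=\int_1^T\!\!\int_{\Sigma_t}\frac{\Div X}q\de t .
\end{equation}
The coarea formula applies here because the integrand is bounded above.

Regular level sets are connected, so $\int_{\Sigma_t}\kappa\le4\pi$ by Gauss--Bonnet. Also $\int_1^\infty\varphi=2/3$ and $\varphi(t)\le t^{-2}$. By \eqref{eq:pointwise}, the right side of \eqref{eq:stokes} is therefore at most
\[
\frac{8\pi}3+\frac\alpha2\int_\Omega u^{-2}q-8\int_\Omega u^{-6}q\sigma\psi .
\]
As for the left side, $\langle X,\nu\rangle=-2\sigma\psi$ on $\partial B_\rho$, and on $\partial B_\eps$ we have
\[
\langle X,\nu\rangle=\varphi(T)\,qH-\zeta(T)\,\sigma\psi\le T^{-2}q|H|-T^{-3}q^2\le\frac{H^2}{4T}.
\]
This proves \eqref{eq:curv}.
\end{proof}

\section{Proof of the main results}

\subsection{The reverse isoperimetric inequality for smooth metrics}

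\begin{proposition}\label{prop:smooth}
Let $\rho=\rho(\lambda)$ be as in Proposition~\ref{prop:grad}. Let $g$ be a smooth metric on $\overline B_\rho$ satisfying \eqref{eq:lambda} and $R_g\ge-\alpha$, with $\alpha\ge0$. Then for each $\gamma>0$ there is a smooth open set $E\Subset B_\rho$ with
\[
P(E)\le4\pi+\gamma,\qquad|E|\ge\frac{4\pi}3-\frac{\pi\alpha}2-\gamma .
\]
\end{proposition}

\begin{proof}
Let $u$ be the function of Section~\ref{sec:potential}. We keep $g$ fixed and write $o(1)$ for quantities that tend to $0$ as $\eps\to0$. By \eqref{eq:flux} and the coarea formula, for bounded Borel functions $f$,
\begin{equation}\label{eq:coarea}
\int_\Omega f(u)\,q\sigma=4\pi\int_1^Tf(t)\de t .
\end{equation}

We estimate the terms on the right of \eqref{eq:curv}. Proposition~\ref{prop:grad}, \eqref{eq:flux} and $\psi\le\max\{1,q\}$ give $\int_{\partial B_\rho}\sigma\psi\le4\pi+o(1)$. As $g$ is smooth, $\partial B_\eps$ has mean curvature $O(1/\eps)$ and area $O(\eps^2)$. Since $T\to\infty$, the term containing $H^2$ is $o(1)$. Finally, $\int_\Omega u^{-2}q\le4\pi+o(1)$ by \eqref{eq:sigma} and \eqref{eq:coarea}. Hence
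\[
\int_\Omega u^{-6}q\sigma\psi\le\frac{4\pi}3+\frac{\pi\alpha}4+o(1).
\]

Let $\tau=1+\sqrt\eps$. By \eqref{eq:sigma} and the convexity of $y\mapsto y^{-2}$, whose tangent we take at $y=u^2$,
\[
1\ge\frac{q\sigma}{\psi^2}\ge q\sigma\,\big(3u^{-4}-2u^{-6}\psi\big).
\]
Integrating over $\Omega\cap\{u>\tau\}$ and using \eqref{eq:coarea}, we get
\[
|\{u>\tau\}|\ge4\pi(\tau^{-3}-T^{-3})-2\int_\Omega u^{-6}q\sigma\psi\ge\frac{4\pi}3-\frac{\pi\alpha}2-o(1).
\]
On the other hand, again by \eqref{eq:sigma} and \eqref{eq:coarea},
\[
\frac1{\tau-1}\int_1^\tau\operatorname{Area}(\Sigma_t)\de t=\frac1{\sqrt\eps}\int_{\{u<\tau\}}q\le\frac{4\pi}{1-\eps}+\sqrt\eps\,|B_\rho|=4\pi+o(1).
\]
So some regular value $t\in(1,\tau)$ has $\operatorname{Area}(\Sigma_t)\le4\pi+o(1)$. For small $\eps$, the set $E=\{u>t\}\supset\{u>\tau\}$ is as required.
\end{proof}

\subsection{Proof of the positive mass theorems}

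\begin{proof}[Proof of Theorem~\ref{thm:local}]
By scaling we may take $r=1$. Let $\rho=\rho(2\lambda)$. For large $j$, Proposition~\ref{prop:smooth} applies to $g_j$ with $\gamma=1/j$ and gives sets $E_j\subset B_\rho$. A subsequence converges in $L^1$. Since $g_j\to g$ uniformly on $\overline B_\rho$, the limit has $g$-perimeter at most $4\pi$ and $g$-volume at least $4\pi/3$.

This already gives a set of finite perimeter with the required bounds. To get an open one, let $E$ minimize the $g$-perimeter among subsets of $B_\rho$ of volume at least $4\pi/3$. Then $c\le P(E)\le4\pi$, the lower bound coming from \eqref{eq:iso}. Given $x\in B_\rho$ and small $s>0$, put $D_s=x+B_s$ and $f(s)=|D_s\setminus E|$. Minimality gives $P(E\cup D_s)\ge P(E)$. So \eqref{eq:iso}, and \eqref{eq:slice} applied to the complement of $E$, yield
\[
f(s)^{2/3}\le C\,P(D_s\setminus E)\le Cf'(s)\qquad\text{for almost every small }s .
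\]
Thus either $f(s)=0$ for some $s>0$, or $f(s)\ge cs^3$ for all small $s$. It follows that the points of $B_\rho$ where $E$ has density $1$ form an open set. This set agrees with $E$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $\rho,c$ be the constants of Theorem~\ref{thm:local} for $\lambda=2$, and let $r>0$. Take a diverging sequence $x_i\in\mathcal E$. For large $i$, Definition~\ref{def:asy} gives an embedding $\phi_i:B_{2\rho r}\to M$ with $\phi_i(0)=x_i$ and $\frac12\geu\le\phi_i^*g\le2\geu$. Its image is connected and lies within distance $4\rho r$ of $x_i$, so it is contained in $\mathcal E\setminus K'$ for large $i$. Theorem~\ref{thm:local}, applied to $\phi_i^*g$, gives an open set
\begin{equation}\label{eq:far}
E\Subset\mathcal E\setminus K'\qquad\text{with}\qquad cr^2\le P(E)\le4\pi r^2,\quad|E|\ge\tfrac43\pi r^3 .
\end{equation}
Then $\mQL(E)\ge0$, and it remains to choose $r$ large.
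\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose a chart centered at the given point, in which $g=\geu$ at the origin. By continuity, Theorem~\ref{thm:local} applies with $\lambda=2$ for every small $r$.
\end{proof}

\subsection{Existence of isoperimetric sets}

This subsection and the appendix are needed only for Theorem~\ref{thm:isop}. The argument is of the usual concentration-compactness type \cite{Nar}. As in \cite{CCE,AFNP}, volume lost at infinity is replaced by a set of nonnegative quasi-local mass. It is convenient to prescribe the perimeter instead of the volume. Put $\omega(p)=p^{3/2}/(6\sqrt\pi)$, and let $\mathcal S_p$ be the class of sets of finite volume and perimeter at most $p$.

\begin{proof}[Proof of Theorem~\ref{thm:isop}]
Let $W(p)=\sup\{|E|:E\in\mathcal S_p\}$, which is finite by Lemma~\ref{lem:infinity}(i). By \eqref{eq:far}, for every $p>0$,
\begin{equation}\label{eq:supply}
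\text{outside any compact set there is a set in $\mathcal S_p$ of volume at least $\omega(p)$.}
\end{equation}
In particular $W(p)\ge\omega(p)$. We claim that $W(p)$ is attained.

Let $E_i$ be a maximizing sequence, converging in $L^1_{\mathrm{loc}}$ to a set $E$, and put $p'=p-P(E)\ge0$. Let $d$ be the distance from a fixed point. Choose $r_i\to\infty$ so slowly that $|(E_i\triangle E)\cap\{d<r_i+1\}|\to0$. Then $|E_i\cap\{r_i<d<r_i+1\}|\to0$. By \eqref{eq:slice}, we can cut $E_i$ along a level $s_i\in(r_i,r_i+1)$ of $d$ while creating only $o(1)$ perimeter. The inner parts converge to $E$ in $L^1$. So the outer parts have perimeter at most $p'+o(1)$ and volume tending to $W(p)-|E|$. Lemma~\ref{lem:infinity}(ii) gives
\begin{equation}\label{eq:loss}
W(p)\le|E|+\omega(p').
\end{equation}
If $p'=0$, then $E$ is a maximizer.

Assume $p'>0$, and suppose that $f(s):=|E\cap\{d>s\}|$ is positive for all $s$. By Lemma~\ref{lem:infinity}(i), there is $b>0$ such that $P(G)\ge4b|G|^{2/3}$ for all $G\in\mathcal S_{p+1}$ lying outside a fixed compact set. Since $f^{1/3}$ is bounded and monotone, there are arbitrarily large $s$ at which both $|f'|\le bf^{2/3}$ and \eqref{eq:slice} hold. For such $s$, we have $E\cap\{d>s\}\in\mathcal S_{p+1}$, and hence
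\[
P(E\cap\{d<s\})\le P(E)-2bf(s)^{2/3}.
\]
Add to $E\cap\{d<s\}$ a distant set from \eqref{eq:supply} of perimeter at most $p'+2bf(s)^{2/3}$. The union belongs to $\mathcal S_p$. Since $f(s)\to0$ and $\omega'(p')>0$, for large $s$ its volume is at least
\[
|E|-f(s)+\omega\big(p'+2bf(s)^{2/3}\big)>|E|+\omega(p').
\]
This contradicts \eqref{eq:loss}. So $E$ is essentially bounded. By \eqref{eq:loss}, its union with a distant set from \eqref{eq:supply} of perimeter at most $p'$ is a maximizer. The claim is proved.

Let $E_p$ be a maximizer. No set of volume $W(p)$ has perimeter less than $p$, since otherwise we could add a small coordinate ball and exceed $W(p)$. Hence $E_p$ is isoperimetric and $P(E_p)=p$.

Finally, let $p\to0$. Any $L^1_{\mathrm{loc}}$ limit of the sets $E_p$ has zero perimeter and volume at most $W(1)$. It is therefore negligible, because $M$ is connected and has infinite volume. Together with Lemma~\ref{lem:infinity}(i), this gives $|E_p|\to0$.
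\end{proof}

\appendix
\section{An auxiliary result}

\begin{lemma}\label{lem:infinity}
Let $(M,g)$ be a complete noncompact $C^0$-Riemannian $3$-manifold that is $\Cloc$-asymptotic to $\R^3$, and let $p>0$.
\begin{enumerate}
\item[(i)] There are a compact set $K$ and a constant $C$ such that $|G\setminus K|\le CP(G)^{3/2}$ for all $G\in\mathcal S_p$.
\item[(ii)] If the sets $G_i\in\mathcal S_p$ eventually avoid each compact set, then $\limsup|G_i|\le\omega(\limsup P(G_i))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $L>1$ and $\gamma\in(0,1/10)$. Below, $C$ denotes absolute constants. By Definition~\ref{def:asy} and an argument by contradiction, each point $x$ outside some compact set $K$ is the center of a chart $\phi_x:B_{20L}\to M$ in which $|g-\geu|\le\gamma\,\geu$. Enlarging $K$, we may assume that all components of $M\setminus K$ are unbounded. The set $U_x=\phi_x(B_{3L})$ contains the closed metric ball of radius $2L$ about $x$, and lies in the ball of radius $4L$. Let $\{x_k\}$ be a maximal $L$-separated subset of $M\setminus K$. The metric balls of radius $L$ about the $x_k$ cover $M\setminus K$. Comparing volumes in the charts shows that the sets $U_{x_k}$ have overlap at most $C$.

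(i) The relative isoperimetric inequality in $U_x$ gives
\[
\min\{|G\cap U_x|,|U_x\setminus G|\}\le CP(G,U_x)^{3/2}\le Cp^{3/2}.
\]
Choose $L$ so large that $|U_x\cap U_y|>2Cp^{3/2}$ whenever $x,y\notin K$ are at distance less than $L$. Then for each $x$ exactly one of the two volumes is at most $Cp^{3/2}$, and it is the same one throughout each component of $M\setminus K$. The components are unbounded and $|G|<\infty$, so it is always $|G\cap U_x|$. Summing over the $x_k$ proves (i).

(ii) Take Lipschitz functions $\eta_k\ge0$, compactly supported in $U_{x_k}$, such that $\sum\eta_k\le1$ with equality on $M\setminus K$, and $\sum|\nabla\eta_k|\le C/L$. Apply the sharp Euclidean Sobolev inequality to each $\eta_k\chi_{G_i}$. For large $i$, this gives
\[
(36\pi)^{1/3}|G_i|^{2/3}\le(36\pi)^{1/3}\sum_k\|\eta_k\chi_{G_i}\|_{L^{3/2}}\le(1+C\gamma)\Big(P(G_i)+\frac CL|G_i|\Big).
\]
The volumes $|G_i|$ are bounded by (i). Let $i\to\infty$, and then $L\to\infty$ and $\gamma\to0$.
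\end{proof}

\end{document}
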